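\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\YY}{\mathtt{Y}}
\newcommand{\Ops}{\Omega}

\begin{document}

\title{Finding direct product decompositions in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose a permutation group into a direct product of directly indecomposable subgroups deterministically, in polylogarithmic time on polynomially many processors. The algorithm also handles quotients of permutation groups with arbitrary endomorphisms as operators. This answers a question of Wilson. The proof uses modules to separate the generators of the group, and a parallel construction of primitive idempotents in finite rings. A sequential variant, using oracles for factoring and discrete logarithms, applies to all matrix groups over finite fields of odd characteristic.
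\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{Remak decomposition} writes a finite group as a direct product of directly indecomposable subgroups. Wilson \cite{Wilson} showed that one can be found in deterministic polynomial time when the group is given by generating permutations, or as a quotient of such a group, possibly with a set $\Ops$ of operators. He asked whether this problem lies in \NC\ \cite[Section 8]{Wilson}, that is, whether it is solved by uniform circuits of polynomial size and polylogarithmic depth. The order, membership and composition factor problems for permutation groups have been known to lie in \NC\ since the work of Babai, Luks and Seress \cite{BLS}.

We answer the question in its full generality.

\begin{thm}\label{thm:main}
Let $G$ be a quotient of a permutation group and let $\Ops$ be a set of endomorphisms of $G$. A Remak $\Ops$-decomposition of $G$ can be computed in deterministic \NC.
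\end{thm}

The algorithm of \cite{Wilson} resists parallelization in three places. It recurses along the upper central series, whose length can be linear in the degree. It merges candidate factors one at a time. Finally, it calls the Kantor--Luks algorithm \cite{KL} for centralizers of normal subgroups in quotient groups, and whether that problem lies in \NC\ is open \cite{JLVW,LST}.

Our algorithm does not decompose any intermediate quotient of $G$. It maintains only a generating set. Call an element \emph{pure} if it lies in $AZ(G)\cup BZ(G)$ whenever $G=A\times B$. We construct pure generators by descending a normal series of polylogarithmic length and correcting all generators at once in each layer. On abelian layers, the only centralizers we need are taken in subgroups that act through an abelian quotient, and these are accessible to linear algebra. The center of $G$ is found along the way. Pure generators then allow us to write down, by linear equations, a finite ring in which certain idempotents are exactly the projections onto direct $\Ops$-factors of $G$.

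Both stages require primitive idempotents. This cannot be avoided, because for abelian $G$ Theorem \ref{thm:main} asks us to split a module into indecomposable summands.

\begin{thm}\label{thm:frame}
Let $R$ be a finite associative unital ring, given by structure constants on an additive basis whose elements have prime power orders written in unary. A set of pairwise orthogonal primitive idempotents of $R$ with sum $1$ can be computed in deterministic \NC.
\end{thm}

Like the main theorem of \cite{Wilson}, Theorem \ref{thm:main} depends on the Classification of Finite Simple Groups. Theorem \ref{thm:matrix} is a sequential variant for matrix groups.

For groups given by multiplication tables, Kayal and Nezhmetdinov \cite{KN} gave a polynomial-time algorithm, and Johnson, Levet, Vojt\v{e}chovsk\'y and Widholm \cite{JLVW} recently placed the problem in $\mathsf{AC}^3$. Their circuits have size polynomial in $|G|$, which may be exponential in the length of our input, and they record the case of quotients of permutation groups as open. We know of no earlier \NC\ algorithm even for permutation groups without operators. For algebras over small finite fields, the polynomial-time form of Theorem \ref{thm:frame} is due to Friedl and R\'onyai \cite{FR,Ronyai}. Eberly \cite{Eberly} gave parallel algorithms to find the simple components of a semisimple algebra, and to decompose a simple algebra once a primitive idempotent is supplied. Our addition is the deterministic parallel construction of such idempotents.

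\subsection{Outline}
Section \ref{sec:background} fixes notation and lists the algorithms we quote. Section \ref{sec:frames} proves Theorem \ref{thm:frame} and draws some consequences. Section \ref{sec:pure} constructs pure generators, and Section \ref{sec:ring} builds a ring from them. In Section \ref{sec:Remak} we prove Theorem \ref{thm:main} and its variant for matrix groups. Section \ref{sec:ex} gives two examples and Section \ref{sec:closing} lists what remains open.

\section{Background}\label{sec:background}

All groups are finite and maps act on the right. We write $[x,y]=x^{-1}y^{-1}xy$, and $G'$ and $Z(G)$ denote the commutator subgroup and the center. A group is \emph{semisimple} if it is a direct product of nonabelian simple groups.

\subsection{Operator groups and decompositions}
An $\Ops$-group is a group $G$ with a possibly empty set $\Ops$ of endomorphisms. An $\Ops$-subgroup is a subgroup that each member of $\Ops$ maps into itself. A \emph{Remak $\Ops$-decomposition} is a set of nontrivial $\Ops$-subgroups whose direct product is $G$, none of which is the direct product of two nontrivial $\Ops$-subgroups. If $G=A\times B$, then $A$ and $B$ are both $\Ops$-subgroups if, and only if, the projection onto $A$ commutes with every member of $\Ops$.

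Relative to a decomposition $G=A\times B$, in which we allow trivial factors, a subgroup $X$ \emph{splits} if $X=(X\cap A)(X\cap B)$. Equivalently, the projection onto $A$ maps $X$ into itself. Every subgroup containing $A$ or $B$ splits, and so do intersections, joins and commutators of split subgroups. If $N\unlhd X$ and both split, then so does the preimage of $Z(X/N)$. Following \cite{Wilson}, a normal subgroup is \emph{graded} if it splits for every decomposition $G=A\times B$. Note also that
\begin{equation}\label{eq:cent}
C_G(B)=AZ(G),\qquad C_G(A)=BZ(G),\qquad AZ(G)\cap BZ(G)=Z(G).
\end{equation}

\subsection{Tiny groups, rings, and frames}
A \emph{tiny} abelian group is a group $\bigoplus_i\ZZ_{q_i}$ with the prime powers $q_i$ written in unary. Homomorphisms are given by matrices. If $U$ and $V$ are tiny then so is $\Hom(U,V)$.

McKenzie and Cook \cite{MC} give \NC\ algorithms to solve systems of linear congruences modulo such prime powers, including generators for the homogeneous solutions, and to write an abelian permutation group as a product of cyclic groups. A tiny group has a faithful permutation representation of degree $\sum_i q_i$. A quotient $V/W$ is embedded in a tiny group by a generating set of the characters of $V$ that vanish on $W$. So kernels, images, preimages, intersections and quotients of tiny groups can be found in \NC, with bases and coordinates. We refer to all of this as \emph{linear algebra}.

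Rings are associative and unital. A ring is \emph{tiny} if it is given by structure constants on a tiny group. We write $J(R)$ for the Jacobson radical. A \emph{frame} is a set of pairwise orthogonal primitive idempotents with sum $1$. Any two frames of a finite ring are conjugate under a unit. Frames of the endomorphism ring of a finite module correspond to decompositions into indecomposable summands, and by the Krull--Schmidt theorem these summands are unique up to isomorphism.

\subsection{Parallel toolkit}\label{sec:tools}
For $n\geq 2$, let $\GG_n$ be the class of groups $G=\Gamma/\Gamma_0$ with $\Gamma_0\unlhd\Gamma\leq S_n$, where both groups are given by generating permutations. Elements of $G$ are given by representatives, subgroups by generators of their preimages, and operators by the images of the generators. (In \cite{Wilson} some of these data may be straight-line programs. We take them to be written out as permutations.) The exponent of $G$ divides
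\[
\nu=\lcm(1,\dots,n),
\]
and $\ZZ_\nu$, as the sum of its primary components, is a tiny ring.

\begin{thm}[Babai--Luks--Seress \cite{BLS}; see also \cite{KLM,LST}]\label{thm:BLS}
Given generators for $\Gamma\leq S_n$, the following can be done in \NC.
\begin{enumerate}[(i)]
\item Find $|\Gamma|$, the normal closure of a subset of $\Gamma$, and the pointwise stabilizer of a set of points.
\item Test whether a permutation lies in $\Gamma$ and, if so, obtain it from the generators by a straight-line program of polylogarithmic depth.
\item Find a series of $O(\log^2 n)$ normal subgroups from $\Gamma$ to $1$ in which each factor is a direct product of simple groups.
\item Find a composition series, with a faithful permutation representation of each factor.
\end{enumerate}
\end{thm}

We use the following routine consequences for groups in $\GG_n$ without comment. Commutator subgroups are normal closures, and kernels of permutation actions are pointwise stabilizers. By (ii), a homomorphism given on generators can be evaluated at any element. If $H$ normalizes $L$ and $g\in HL$, then we find $h\in H\cap gL$ by taking a program for $g$ and replacing the generators of $L$ by $1$. In the same situation $1\times(H\cap L)$ is the kernel of the first coordinate of $\langle (h,h),(l,1):h\in H,\ l\in L\rangle$. Finally, a generating list shrinks to at most $\log_2 n!$ of its members if we delete, in parallel, each member lying in the group generated by its predecessors. We do this after every step, so the data do not grow from one round to the next.

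\begin{lemma}\label{lem:coord}
An abelian group in $\GG_n$ can be identified with a tiny group by an isomorphism that can be evaluated in both directions in \NC.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ generate $\Gamma$ and let $b_1,\dots,b_r$ be the standard basis of $\ZZ_\nu^r$. The pairs $(x_i,b_i)$, together with $\Gamma_0\times 0$, generate
\[
\Big\{(g,v)\in\Gamma\times\ZZ_\nu^r : g\equiv \prod_i x_i^{v_i}\pmod{\Gamma_0}\Big\},
\]
a permutation group of polynomial degree. The kernel of its first coordinate is the group $W$ of relations, so $\Gamma/\Gamma_0\cong\ZZ_\nu^r/W$. To find the coordinates of $g$, evaluate a program for $g$ at the $b_i$.
\end{proof}

\begin{lemma}\label{lem:semisimple}
Given $G\in\GG_n$ and a semisimple normal subgroup $M$, the following can be done in \NC.
\begin{enumerate}[(i)]
\item Find the minimal normal subgroups $M_1,\dots,M_r$ of $G$ that lie in $M$.
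\item Given $g\in G$ and $t$, find the element of $M_t$ that acts on $M_t$ as $g$ does, or report that there is none.
\item Given $E\leq G$ and $t$, find $E\cap M_tC_G(M_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first test whether an automorphism $\alpha$ of a nonabelian simple group $T\leq\Sym(\Delta)$ is inner. We may assume that $T$ is transitive. Fix $\delta_0\in\Delta$. If $g$ induces $\alpha$, then the graph of $g$ is the orbit of $(\delta_0,\delta_0g)$ under $\{(x,x\alpha):x\in T\}$. So there are at most $|\Delta|$ candidates for $g$, and we test them in parallel.

Take a composition series of the preimage of $M$ in $\Gamma$, and let $M=P_0>\dots>P_l=1$ be the distinct images of its terms. A subnormal subgroup of $M$ is a product of simple factors of $M$, so $P_{i-1}=T_i\times P_i$ with $T_i$ simple. Theorem \ref{thm:BLS}(iv) gives an action of $P_{i-1}$ on a set $\Delta_i$ with kernel $P_i$. An element of $M$ acts on $P_{i-1}/P_i$ as its $T_i$-component does, so the test above finds the permutation of $\Delta_i$ that represents this component. We obtain a faithful action of $M$ on $\bigsqcup_i\Delta_i$, in which $T_i$ is the pointwise stabilizer of $\bigsqcup_{j\neq i}\Delta_j$. The orbits of $G$ on the $T_i$ now give (i). For (ii), check that $g$ normalizes each simple factor of $M_t$ and apply the test to each.

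For (iii), let $E_0$ be the kernel of $E$ on the simple factors of $M_t$. For each such factor $T$, the Classification gives $|\Out T|=O(\log|T|)$. List the image of $E_0$ in $\Out T$ by starting from $1$ and the generators and repeatedly forming all products of two listed elements, using the test to discard duplicates. This takes $O(\log n)$ rounds. The kernel of $E_0$ in the regular actions of all these images is the required group.
\end{proof}

\section{Frames in parallel}\label{sec:frames}

In this section we prove Theorem \ref{thm:frame}. Algebras are over $\ZZ_p$, with $p$ written in unary.

\subsection{Commutative and simple algebras}
The first lemma is Berlekamp's method.

\begin{lemma}\label{lem:comm}
The radical and the frame of a commutative algebra can be found in \NC. So can the roots of a polynomial over a finite field of characteristic $p$.
\end{lemma}
\begin{proof}
Let $d$ be the dimension. The map $\Phi:x\mapsto x^p$ is linear, the radical is $\ker\Phi^d$, and the fixed points of $\Phi$ form the span of the frame. For each element $a$ of a basis of this span, the elements $1-(a-c)^{p-1}$, $c\in\ZZ_p$, are orthogonal idempotents with sum $1$. The frame is the common refinement of these families. Compute it by multiplying the families along a balanced binary tree and discarding zeros, so that at most $d$ idempotents remain at each node. The roots of $f\in L[X]$ are the images of $X$ in those residue fields of $L[X]/(f)$ that equal $L$.
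\end{proof}

The next lemma follows R\'onyai's construction \cite{Ronyai}. We give the details in order to bound its depth.

\begin{lemma}\label{lem:zero}
In a noncommutative simple algebra $S$, a nonzero nonunit can be found in \NC.
\end{lemma}
\begin{proof}
Let $F$ be the center, so $S\cong M_m(F)$ with $m>1$. Start with $L=F$. While the centralizer of $L$ contains some $b\notin L$, form the commutative algebra $L[b]$. If it is not a field, then Lemma \ref{lem:comm} gives a nonzero nilpotent or an idempotent other than $0$ and $1$, and we stop. Otherwise replace $L$ by $L[b]$. The dimension of $L$ at least doubles, so after $O(\log m)$ rounds $L$ is its own centralizer, and $[L:F]=m$.

Let $r$ be a prime dividing $m$. Let $\sigma$ be a power of the Frobenius map of $L$ having order $r$, with fixed field $L_0\supseteq F$ and norm $N:L\to L_0$. By the Skolem--Noether theorem, the linear equations $au=ua^\sigma$, $a\in L$, have an invertible solution $u$. The solution space is $uL$, so any nonzero solution will serve. As $u^r$ commutes with $L$ and with $u$, it lies in $L_0$. Put $c=u^{-r}$.

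We find $\lambda\in L$ with $N(\lambda)=c$ by extracting roots. If $X^r-c$ has a root in $L_0$, use that root. Otherwise $X^r-c$ is irreducible over $L_0$, as $r$ is prime, and for odd $r$ any root in $L$ has norm $c$. There remains the case where $r=2$ and $c$ is a nonsquare in $L_0$. If $-c$ is also a nonsquare, take $\lambda=\sqrt{-c}$. If $-c=\mu^2$ with $\mu\in L_0$, then $-1$ is a nonsquare. Search for $a,b\in\ZZ_p$ with $a^2+b^2=-1$ and take $\lambda=\mu(a+b\sqrt{-1})$.

Now $v=u\lambda$ satisfies $v^r=u^rN(\lambda)=1$. The spaces $v^iL$, $0\leq i<r$, are pairwise nonisomorphic simple $(L,L)$-bimodules, so their sum is direct. Hence $1-v$ and $1+v+\dots+v^{r-1}$ are nonzero, and their product is $0$.
\end{proof}

Splitting $S$ with such an element might lower $m$ by only $1$. We therefore convert it into a balanced splitting.

\begin{prop}\label{prop:simple}
A frame of a simple algebra $S\cong M_m(F)$ can be found in \NC.
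\end{prop}
\begin{proof}
Every left ideal $I$ of $S$ has an idempotent generator. One is found by solving the linear equations $xe=x$, $x\in I$, for $e\in I$. Its rank as a matrix is $m\dim I/\dim S$.

\emph{Algorithm.}
If $S$ is commutative, return $\{1\}$. Otherwise take $z$ from Lemma \ref{lem:zero} and an idempotent generator $e$ of $Sz$. Replace $e$ by $1-e$ if necessary, so that $0<\dim Se\leq\frac12\dim S$. For a basis $b_1,\dots,b_d$ of $S$, compute all the left ideals
\[
I_j=Seb_1+\dots+Seb_j
\]
in parallel. Let $j$ be least with $\dim I_j>d/4$, and let $f$ be an idempotent generator of $I_j$. Recurse in parallel on $fSf$ and $(1-f)S(1-f)$, and return the union of the results.

\emph{Correctness.}
The index $j$ exists because $I_d=SeS=S$. Since $\dim Seb_j\leq d/2$, we have $d/4<\dim I_j\leq 3d/4$. So $f$ and $1-f$ are nonzero, the two smaller algebras are simple, and their frames together form a frame of $S$.

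\emph{Timing.}
Both $f$ and $1-f$ have rank at most $3m/4$. The recursion has depth $O(\log m)$ and has $m$ leaves.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frame}}\label{sec:frame-proof}
We treat the primary components of $R$ in parallel, so let $R$ have $p$-power order. Then $J(R)$ is the preimage of the radical of $\bar R=R/pR$, which we regard as an algebra of $d\times d$ matrices through its regular representation. Set $I_{-1}=\bar R$ and
\[
I_i=\{a\in I_{i-1}: g_i(ab)=0\text{ for all }b\in\bar R\},\qquad
g_i(a)=p^{-i}\Tr\big(\tilde a^{p^i}\big)\bmod p,
\]
where $\tilde a$ is an integer lift of $a$. Friedl and R\'onyai proved that the $I_i$ are ideals, that $g_i$ is well defined and linear on $I_{i-1}$, and that $I_{\lfloor\log_p d\rfloor}=J(\bar R)$; see \cite{FR} and \cite[Section 2]{Ronyai}. So $J(R)$ is found in $O(\log d)$ rounds of linear algebra.

Lemma \ref{lem:comm}, applied to the center of $R/J(R)$, gives the simple components. Proposition \ref{prop:simple} then gives a frame of $R/J(R)$. If this frame has one member, return $\{1\}$. Otherwise divide it into two nearly equal halves, and let $x\in R$ map to the sum of the first half. The substitution $x\mapsto 3x^2-2x^3$ preserves $x$ modulo $J(R)$ and replaces $x^2-x$ by a multiple of its square. After $O(\log\log|R|)$ steps it yields an idempotent $e$. Lift the two halves recursively, and in parallel, to $eRe$ and $(1-e)R(1-e)$. The recursion has logarithmic depth. The lifts are primitive because $J(R)$ contains no nonzero idempotent.
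\hfill$\Box$

\subsection{Modules and kernels}

\begin{coro}\label{coro:module}
A tiny module for a group, given by the matrices of generators, can be decomposed into indecomposable summands in \NC.
\end{coro}
\begin{proof}
Find the endomorphism ring by linear algebra and apply Theorem \ref{thm:frame}.
\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel of an action of a tiny abelian group $F$ by automorphisms of a tiny abelian group $U$ can be found in \NC.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the commutative subring of $\End U$ generated by the image of $F$. It is spanned by words of length at most $\log_2|\End U|$ in the generators, so we obtain it in logarithmically many rounds by squaring the span of $1$ and the generators. Compute $J=J(\Lambda)$ and the fields whose product is $\Lambda/J$.

In each of these fields, the image of a primary component of $F$ is cyclic of prime power order. It is therefore generated by the image of one basis element, and logarithms can be found by listing the powers of that image. Linear algebra now gives the kernel $F_0$ of $F\to(\Lambda/J)^\times$.

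Let $F_j$ be the subgroup of $F$ that maps into $1+J^{2^j}$. Then $f\mapsto f-1$ defines a homomorphism from $F_j$ to the additive group $J^{2^j}/J^{2^{j+1}}$, with kernel $F_{j+1}$. After logarithmically many rounds $J^{2^j}=0$, and $F_j$ is the kernel.
\end{proof}

\subsection{Binary frames and separators}
Let $R$ be a tiny ring with unital homomorphisms $s_1,\dots,s_k:R\to\ZZ_\nu$. Call $r\in R$ \emph{binary} if $s_i(r)\in\{0,1\}$ for all $i$. An idempotent need not be binary, as $\nu$ may have several prime divisors. A \emph{binary frame} is a set of pairwise orthogonal nonzero binary idempotents with sum $1$, none of which is the sum of two orthogonal nonzero binary idempotents.

\begin{prop}\label{prop:binary}
A binary frame can be found in \NC.
\end{prop}
\begin{proof}
\emph{Algorithm.}
Find a frame of $R$. Join two of its members $f,f'$ if $s_i(f)\neq0\neq s_i(f')$ for some $i$. Return the sums over the connected components of this graph.

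\emph{Correctness.}
For each $i$ the values $s_i(f)$ sum to $1$, and the nonzero ones come from a single component. So each returned idempotent $e$ is binary. Suppose that $e=e'+e''$ with $e',e''$ orthogonal nonzero binary idempotents. Frames of $eRe$ are conjugate, and conjugation preserves each $s_i$. So we may assume that $e'$ and $e''$ are the sums over two complementary parts of the component of $e$. Some edge joins the two parts. For the corresponding $i$, both $s_i(e')$ and $s_i(e'')$ are nonzero, hence equal to $1$. This contradicts $e'e''=0$.

\emph{Timing.}
We use Theorem \ref{thm:frame} and graph connectivity once each.
\end{proof}

Let $F$ be a subgroup of a direct product $F_1\times\dots\times F_r$. A set $S\subseteq\{1,\dots,r\}$ is a \emph{separator} of $F$ if the projection onto the coordinates in $S$ maps $F$ into itself. Separators are closed under complement and intersection. So the minimal nonempty separators, which we call \emph{atoms}, partition $\{1,\dots,r\}$, and every separator is a union of atoms.

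\begin{coro}\label{coro:atoms}
If the $F_t$ are tiny abelian groups of exponent dividing $\nu$, then the atoms of $F$ can be found in \NC.
\end{coro}
\begin{proof}
The ring $\ZZ_\nu^r$ acts coordinatewise on $\prod_t F_t$. Linear algebra gives the subring that maps $F$ into itself. Its binary idempotents are the indicator vectors of the separators, so a binary frame lists the atoms.
\end{proof}

\section{Lifting pure generators}\label{sec:pure}

Operators play no part in this section. Its goal is the following theorem.

\begin{thm}\label{thm:pure}
Given $G\in\GG_n$, one can find in \NC\ the center $Z(G)$ and a generating set $\YY$ of $G$ such that $\YY\subseteq AZ(G)\cup BZ(G)$ whenever $G=A\times B$.
\end{thm}

In Sections \ref{sec:correct} and \ref{sec:layers} we fix a decomposition $G=A\times B$ for the analysis. The algorithms are never given $A$ or $B$. Their output is therefore correct simultaneously for all decompositions that satisfy the hypotheses.

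\begin{defn}
Let $C$ be a split normal subgroup. A subset of $G$ is \emph{pure modulo $C$} if it lies in $AC\cup BC$. To \emph{descend} from $C$ to a split normal subgroup $C^*\leq C$ is to solve the following problem.
\begin{description}
\item[Given] $C$ and a generating set $\YY$ of $G$ that is pure modulo $C$,
\item[Return] $C^*$ and a generating set of $G$ that is pure modulo $C^*$.
\end{description}
\end{defn}

\subsection{Correcting generators}\label{sec:correct}
Let $C$ be a split normal subgroup and let $\YY$ be a generating set that is pure modulo $C$. Let $K_1,\dots,K_r$ be normal subgroups of $G$, each containing $A$ or $B$, and let $K$ be their intersection. For $S\subseteq\{1,\dots,r\}$, with complement $\bar S$, put
\[
K_S=\bigcap_{t\in S}K_t,\qquad C_S=C\cap K_{\bar S}.
\]
Separators and atoms refer to the image of $C$ in $\prod_t G/K_t$. Thus $S$ is a separator if, and only if, $C=C_SC_{\bar S}$.

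For each $y\in\YY$ and each atom $S$, choose $c_{y,S}\in C_S$ with $y\in K_Sc_{y,S}$ if there is such an element, and put $c_{y,S}=1$ otherwise. Define $y^*=y\prod_S c_{y,S}^{-1}$, with the factors in any order.

\begin{lemma}\label{lem:correct}
The elements $y^*$, together with generators of $C\cap K$ and of $C_S$ for each atom $S$, generate $G$ and are pure modulo $C\cap K$.
\end{lemma}
\begin{proof}
The listed subgroups generate $C$, and $y^*\in yC$. So the new set generates $G$.

Let $I=\{t:B\leq K_t\}$. Then $B\leq K_I$ and $A\leq K_{\bar I}$. Hence $C\cap A\leq C_I$ and $C\cap B\leq C_{\bar I}$. As $C$ splits, $I$ is a separator, and each atom lies in $I$ or in $\bar I$. We claim that
\begin{equation}\label{eq:key}
AC\cap K_{\bar I}\leq A(C\cap K),\qquad BC\cap K_I\leq B(C\cap K).
\end{equation}
An element of $AC$ has the form $ab$ with $a\in A$ and $b\in C\cap B$. If it lies in $K_{\bar I}$ then so does $b$. Also $b\in B\leq K_I$, so $b\in C\cap K$. The second inclusion is symmetric. By \eqref{eq:key}, $C_S$ is pure modulo $C\cap K$ for each atom $S$.

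Now let $y\in\YY\cap AC$, and let $S\subseteq\bar I$ be an atom. Both $A$ and $C_{\bar S}$ lie in $K_S$, so $y\in K_SC_S$, and hence $y\in K_Sc_{y,S}$. For every other atom $T$ we have $c_{y,T}\in K_S$. Therefore $y^*\in K_S$. This holds for all atoms in $\bar I$, so $y^*\in AC\cap K_{\bar I}\leq A(C\cap K)$. The case $y\in BC$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:descend}
Suppose that for $E=C$, and for each $E=\langle y,C\rangle$ with $y\in\YY$, the groups $E\cap K_t$ are given and contain $E'$. Then one can descend from $C$ to $C\cap K$ in \NC.
\end{lemma}
\begin{proof}
Apply Corollary \ref{coro:atoms} to the image of $C$ in $\prod_t C/(C\cap K_t)$. Find $C\cap K$ and the $C_S$ by linear algebra in $C/C'$, and each $c_{y,S}$ by linear algebra in $E/E'$ for $E=\langle y,C\rangle$. Then use Lemma \ref{lem:correct}.
\end{proof}

Observe that the groups $K_t$ themselves are not needed. Modules are our main source of such groups. Say that a $G$-module $U$ \emph{splits} if it is a direct sum of submodules $U_A\oplus U_B$, where $B$ centralizes $U_A$ and $A$ centralizes $U_B$. A split abelian normal subgroup is an example. By the Krull--Schmidt theorem, an indecomposable summand of $U$ is isomorphic to a summand of $U_A$ or of $U_B$. Hence
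\begin{equation}\label{eq:KS}
\text{each indecomposable summand of $U$ is centralized by $A$ or by $B$.}
\end{equation}

\begin{lemma}\label{lem:module-step}
Given a split tiny $G$-module $U$ on which $[C,G]$ acts trivially, one can descend from $C$ to $C_C(U)$ in \NC.
\end{lemma}
\begin{proof}
Decompose $U=\bigoplus_t U_t$ by Corollary \ref{coro:module}, and let $K_t=C_G(U_t)$. By \eqref{eq:KS}, each $K_t$ contains $A$ or $B$. Each group $E$ of Lemma \ref{lem:descend} has $E'\leq[C,G]$, so it acts on $U_t$ through $E/E'$. Thus Lemma \ref{lem:kernel} gives $E\cap K_t$.
\end{proof}

An abelian normal subgroup acts trivially on itself, so the last correction needs a different argument. It is read from the commutators of the generators.

\begin{lemma}\label{lem:abelian-step}
Given a split abelian normal subgroup $D$ and a generating set $\YY$ that is pure modulo $D$, one can find in \NC\ a generating set that is pure modulo $Z(G)$.
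\end{lemma}
\begin{proof}
\emph{Algorithm.}
Decompose $D=\prod_t D_t$ into indecomposable $G$-modules, and write $v_t$ for the $D_t$-component of $v\in D$. Let $\YY_t$ be the set of $y\in\YY$ that do not centralize $D_t$. For each $x\in\YY$ and each $t$, test whether $[x,y]\in D$ for all $y\in\YY_t$. If so, look for $d\in D_t$ such that
\begin{equation}\label{eq:system}
[d,y]=[x,y]_t\qquad\text{for all } y\in\YY_t.
\end{equation}
Let $d_{x,t}$ be a solution, or $1$ if the test fails or there is no solution. Return the elements $x^*=x\prod_t d_{x,t}^{-1}$ together with generators of each $D_t$.

\emph{Correctness.}
The returned set generates $G$. By \eqref{eq:KS} and \eqref{eq:cent}, each $D_t$ lies in $AZ(G)$ or $BZ(G)$. By symmetry it remains to treat $x=av$ with $a\in A$ and $v\in D\cap B$. Here $x^*=a\prod_t v_td_{x,t}^{-1}$, and we show that each factor $v_td_{x,t}^{-1}$ lies in $AZ(G)$.

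If $B$ centralizes $D_t$, this follows from \eqref{eq:cent}. Otherwise $A$ centralizes $D_t$, and so does $AD$. Each $y\in\YY_t$ then lies in $BD$, say $y=ub$ with $u\in D\cap A$ and $b\in B$. Computing in $A\times B$ gives $[x,y]=[a,u][v,b]\in D$. The projection onto $D_t$ is a $G$-homomorphism, so
\[
[x,y]_t=[a,u_t][v_t,b]=[v_t,y].
\]
Thus $v_t$ solves \eqref{eq:system}, and $d_{x,t}$ is a solution as well. It follows that $v_td_{x,t}^{-1}$ commutes with $\YY_t$. It commutes with the rest of $\YY$ because it lies in $D_t$. So it is central.

\emph{Timing.}
We use Corollary \ref{coro:module} once. The systems \eqref{eq:system} are linear in $d$ and are solved in parallel.
\end{proof}

\subsection{Crossing a layer}\label{sec:layers}

\begin{prop}\label{prop:layer}
Let $M$ be a given split normal subgroup that is abelian or semisimple, and let $C/M=Z(G/M)$. One can descend from $C$ to $Z(G)$ in \NC.
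\end{prop}
\begin{proof}
Write $Z=Z(G)$. The group $C$ splits, contains $Z$, and satisfies $[C,G]\leq M$.

Suppose first that $M$ is semisimple, and find $M_1,\dots,M_r$ as in Lemma \ref{lem:semisimple}. As $M_t$ is a noncentral minimal normal subgroup, it equals $[M_t,A]$ or $[M_t,B]$. So it lies in $A$ or in $B$, and $C_G(M_t)$ contains $B$ or $A$. Also $C_C(M)=Z$, since $[C_C(M),G]\leq M\cap C_G(M)=1$.

Apply Lemma \ref{lem:descend} with $K_t=M_tC_G(M_t)$. Here $E'\leq M\leq K_t$, and Lemma \ref{lem:semisimple}(iii) supplies $E\cap K_t$. We descend to the group of elements of $C$ that induce inner automorphisms of $M$, which is $M\times Z$. Removing the $M$-components of its generators by Lemma \ref{lem:semisimple}(ii) gives $Z$. Now apply Lemma \ref{lem:correct} to $M\times Z$ with $K_t=C_G(M_t)$. The atoms are the singletons, the corresponding subgroups are $M_t\times Z$, and Lemma \ref{lem:semisimple}(ii) finds the elements $c_{y,\{t\}}$. This descends to $Z$.

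Suppose next that $M$ is abelian. By Lemma \ref{lem:module-step} with $U=M$, we descend to $D=C_C(M)$. For $d,d'\in D$ and $g,h\in G$ we have $[d,g]\in M$ and
\begin{equation}\label{eq:derivation}
[dd',g]=[d,g][d',g],\qquad [d,gh]=[d,g]^h[d,h].
\end{equation}
So $d\mapsto([d,y])_{y\in\YY}$ is a homomorphism from $D$ to the abelian group $M^{\YY}$. Its kernel is $Z$, which we compute by linear algebra in $D/D'$. In particular $D/Z$ is abelian. By \eqref{eq:derivation}, the rule
\begin{equation}\label{eq:U}
(dZ,m)^g=(dZ,\ m^g[d,g])
\end{equation}
makes $U=(D/Z)\times M$ a $G$-module. It splits, with $U_A=((D\cap A)Z/Z)\times(M\cap A)$ and $U_B$ defined likewise. As $M$ and $D$ both centralize $M$, we see that $M$ acts trivially on $U$ and that $C_D(U)=Z(D)$. So Lemma \ref{lem:module-step} descends from $D$ to $Z(D)$. This is a split abelian normal subgroup, and Lemma \ref{lem:abelian-step} completes the descent to $Z$.
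\end{proof}

\subsection{A short graded series}
Working down the series of Theorem \ref{thm:BLS}(iii) is a standard parallel technique \cite{BLS,KLM}. That series depends on the permutation action and need not be graded. Taking commutators with $G$ repairs this.

\begin{lemma}\label{lem:series}
Given $G\in\GG_n$, one can find in \NC\ a series $G=G_0\geq\dots\geq G_m=1$ of graded subgroups, with $m=O(\log^2n)$, in which each factor is abelian or semisimple.
\end{lemma}
\begin{proof}
Take the image in $G$ of the series of Theorem \ref{thm:BLS}(iii), and refine each factor by its commutator subgroup. This gives normal subgroups $G=N_0\geq\dots\geq N_l=1$ with abelian or semisimple factors. Put $X_j=[N_j,G]$. If $G=A\times B$ then $X_j=[N_j,A][N_j,B]$, so $X_j$ is graded. Also $G/X_0$ is abelian and $X_l=1$.

We insert one term $W_j$ between $X_j$ and $X_{j+1}$. It will lie in $N_{j+1}$, so that $W_j/X_{j+1}$ is central in $G/X_{j+1}$, and in particular abelian. If $N_j/N_{j+1}$ is abelian, take $W_j=X_j'X_{j+1}$. This is graded and $X_j/W_j$ is abelian. Otherwise take $W_j=X_j\cap N_{j+1}$. As $N_j/N_{j+1}$ is perfect, $X_j/W_j\cong N_j/N_{j+1}$, which is semisimple. So $W_j/X_{j+1}$ is the center of $X_j/X_{j+1}$, and $W_j$ is graded.
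\end{proof}

\subsection{Proof of Theorem \ref{thm:pure}}
Take the series of Lemma \ref{lem:series} and let $C_j/G_j=Z(G/G_j)$. At stage $j$ we hold $C_j$ and a generating set of $G$ that is pure modulo $C_j$ for every decomposition of $G$. At stage $0$ any generating set will do.

As the series is graded, each decomposition $G=A\times B$ induces a direct decomposition of $G/G_{j+1}$ for which $G_j/G_{j+1}$ splits. Apply Proposition \ref{prop:layer} to $G/G_{j+1}\in\GG_n$ with $M=G_j/G_{j+1}$. Take preimages of the output, and add generators of $G_{j+1}$ to the generating set. This reaches stage $j+1$. Shrinking a generating set to a subset preserves purity, so each of the $O(\log^2n)$ stages has an input of size $n^{O(1)}$. Stage $m$ is the required output.
\hfill$\Box$

\section{A ring of projections}\label{sec:ring}

In this section $G\in\GG_n$ is a nontrivial $\Ops$-group and $Z=Z(G)$. The study of direct decompositions through endomorphisms that commute with conjugation goes back to Fitting \cite{Fitting}. These endomorphisms do not form a ring in general. For $p$-groups of class $2$, Wilson \cite{Wilson} uses the centroid of the commutator map in their place. We use pure generators to build a ring that serves for every group.

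\subsection{Skeletons}

\begin{defn}
An \emph{$\Ops$-skeleton} is a list $H_1,\dots,H_k$ of pairwise commuting subgroups, each properly containing $Z$, such that
\begin{enumerate}[(i)]
\item $G=ZH_1\cdots H_k$, and
\item whenever $G=A\times B$ with $\Ops$-subgroups $A$ and $B$, each $H_i$ lies in $AZ$ or $BZ$.
\end{enumerate}
A subgroup $U$ is \emph{adapted} to the skeleton if it is abelian and $U=Z\prod_i(U\cap H_i)$.
\end{defn}

An element of $H_i\cap\prod_{j\neq i}H_j$ commutes with every $H_j$, so $G/Z$ is the direct product of the groups $H_i/Z$. We have $k=0$ exactly when $G$ is abelian. The next proof begins with a noncommuting graph, a device used for direct decompositions in \cite{KN,BS}.

\begin{lemma}\label{lem:skeleton}
One can find in \NC\ an $\Ops$-skeleton and a set $\mathcal U$ of adapted subgroups that generates $G$, such that $(U\omega)Z$ is adapted for all $U\in\mathcal U$ and $\omega\in\Ops$.
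\end{lemma}
\begin{proof}
\emph{Algorithm.}
Take $\YY$ from Theorem \ref{thm:pure} and put $\mathcal U=\{\langle y,Z\rangle:y\in\YY\}$. Join two elements of $\YY-Z$ if they do not commute. Each connected component generates, together with $Z$, a subgroup $L_t$. Let $\mathcal V$ be the list of abelian groups $(U\omega)Z$. Find the atoms among the common separators of the subgroups $V/Z\leq\prod_t L_t/Z$, $V\in\mathcal V$. Return $\mathcal U$ and the groups $\prod_{t\in S}L_t$, one for each atom $S$.

\emph{Correctness.}
The $L_t$ commute pairwise, so $G/Z=\prod_t L_t/Z$ as above. Let $G=A\times B$ with $\Ops$-subgroups $A$ and $B$, and let $\pi$ be the projection onto $A$. Each element of $\YY-Z$ lies in exactly one of $AZ$ and $BZ$, and these two groups commute. So each $L_t$ lies in one of them. On $G/Z$, the map $\pi$ induces the projection onto the coordinates in $I=\{t:L_t\leq AZ\}$.

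As $\YY$ is pure, $\pi$ maps each $U\in\mathcal U$ into itself. As $\pi$ commutes with $\Ops$ and $Z\pi\leq Z$, it maps each $V\in\mathcal V$ into itself. Therefore $I$ is a union of atoms, and the returned groups form an $\Ops$-skeleton. Each $V$ is adapted because every atom is a separator of $V/Z$. Each $U$ is adapted because it equals $Z$ or lies in a single $L_t$.

\emph{Timing.}
The image $V_t/Z$ of $V/Z$ in $L_t/Z$ is abelian, and is found by factoring the generators of $V$ in $L_t\cdot\prod_{s\neq t}L_s$. The common separators are the separators of $\prod_V V/Z\leq\prod_t\big(\prod_V V_t/Z\big)$, so Corollary \ref{coro:atoms} finds the atoms.
\end{proof}

\subsection{Idempotents and direct $\Ops$-factors}
Fix the output of Lemma \ref{lem:skeleton}. Let $R$ be the set of tuples $r=(\varepsilon;s_1,\varphi_1;\dots;s_k,\varphi_k)$, with $\varepsilon\in\End Z$, $s_i\in\ZZ_\nu$ and $\varphi_i\in\Hom(H_i,Z)$, such that
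\begin{equation}\label{eq:R}
\varepsilon=s_i+\varphi_i|_Z\qquad(1\leq i\leq k).
\end{equation}
Add componentwise, and multiply as one multiplies the triangular matrices
\[
\begin{bmatrix}s_i&\varphi_i\\0&\varepsilon\end{bmatrix}
\begin{bmatrix}s_i'&\varphi_i'\\0&\varepsilon'\end{bmatrix}
=\begin{bmatrix}s_is_i'&s_i\varphi_i'+\varphi_i\varepsilon'\\0&\varepsilon\varepsilon'\end{bmatrix}.
\]
Products satisfy \eqref{eq:R}, since on $Z$ we have $s_is_i'+s_i\varphi_i'+\varphi_i\varepsilon'=(s_i+\varphi_i)\varepsilon'=\varepsilon\varepsilon'$. So $R$ is a ring. The coordinates $s_i$ are unital homomorphisms, and we use them to define binary elements.

For $z\in Z$ and $h\in H_i$ put
\[
z\cdot r=z\varepsilon,\qquad h\cdot r=h^{s_i}(h\varphi_i).
\]
These rules agree on $Z$ by \eqref{eq:R}. As $h\varphi_i$ is central, direct substitution gives
\begin{equation}\label{eq:action}
h\cdot(r+r')=(h\cdot r)(h\cdot r'),\qquad h\cdot(rr')=(h\cdot r)\cdot r'.
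\end{equation}
Suppose that $Z\leq X_i\leq H_i$ and that $h\mapsto h^{s_i}$ is a homomorphism on $X_i$, for each $i$. Then the rules extend uniquely to an endomorphism of $Z\prod_i X_i$. Indeed, the kernel of the product map $Z\times X_1\times\dots\times X_k\to G$ consists of tuples of elements of $Z$, and on $Z$ all the rules equal $\varepsilon$. We use this in two cases. Each binary $r$ defines an endomorphism $\hat r$ of $G$, and each adapted subgroup is an $R$-module. For binary $r$ the two actions agree.

Let $R_\Ops$ be the set of $r\in R$ such that
\begin{equation}\label{eq:ROps}
(u\cdot r)\omega=(u\omega)\cdot r\qquad\text{for all }U\in\mathcal U,\ u\in U,\ \omega\in\Ops.
\end{equation}
On the left $r$ acts on the module $U$, and on the right it acts on the module $(U\omega)Z$. So $R_\Ops$ is a unital subring of $R$.

\begin{thm}\label{thm:ring}
The map $e\mapsto\hat e$ is a bijection from the binary idempotents of $R_\Ops$ onto the projections of the decompositions $G=A\times B$ into $\Ops$-subgroups. If $\mathcal E$ is a binary frame of $R_\Ops$, then $\{G\hat e:e\in\mathcal E\}$ is a Remak $\Ops$-decomposition of $G$.
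\end{thm}
\begin{proof}
On the binary elements of $R$, the map $r\mapsto\hat r$ is multiplicative by \eqref{eq:action}. It is injective: the action of $\hat r$ on $H_i/Z\neq1$ determines $s_i\in\{0,1\}$, and then $\hat r$ determines $\varphi_i$ and $\varepsilon$. As $\mathcal U$ generates $G$, a binary $r$ satisfies \eqref{eq:ROps} if, and only if, $\hat r$ commutes with $\Ops$.

Let $e\in R_\Ops$ be a binary idempotent. The group $G$ acts on $H_i$ by inner automorphisms of $H_i$, so $\varphi_i$ is constant on $G$-conjugacy classes. Hence $\hat e$ is an idempotent endomorphism that commutes with conjugation and with $\Ops$. Its image and kernel are normal $\Ops$-subgroups, and $G$ is their direct product.

Conversely, let $G=A\times B$ with $\Ops$-subgroups $A$ and $B$, and let $\pi$ and $\rho$ be the projections onto $A$ and $B$. Put $\varepsilon=\pi|_Z$. If $H_i\leq BZ$ then $H_i\pi\leq Z$, and we put $(s_i,\varphi_i)=(0,\pi|_{H_i})$. If $H_i\leq AZ$ then $H_i\rho\leq Z$, and we put $(s_i,\varphi_i)=(1,-\rho|_{H_i})$. This defines a binary $e\in R$ with $\hat e=\pi$. By the first paragraph, $e^2=e$ and $e\in R_\Ops$.

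Now let $\mathcal E$ be a binary frame. The groups $G\hat e$ are nontrivial normal $\Ops$-subgroups, and they generate $G$ by \eqref{eq:action}. Each $\hat e$ is the identity on $G\hat e$ and kills the other groups, so the product is direct. Suppose that $G\hat e=A_1\times A_2$ with nontrivial $\Ops$-subgroups $A_1$ and $A_2$. The projection of $G$ onto $A_1$ along $A_2\times\ker\hat e$ equals $\hat f$ for a binary idempotent $f\in R_\Ops$. By the first paragraph, $ef=fe=f$ and $f\notin\{0,e\}$. Then $f$ and $e-f$ are orthogonal nonzero binary idempotents with sum $e$, which is a contradiction.
\end{proof}

\section{The Remak algorithms}\label{sec:Remak}

\subsection{Proof of Theorem \ref{thm:main}}
Let $G\in\GG_n$ be an $\Ops$-group.

\emph{Algorithm.}
If $G=1$, return $\emptyset$. Otherwise find $Z$ and pure generators by Theorem \ref{thm:pure}, and then a skeleton and $\mathcal U$ by Lemma \ref{lem:skeleton}. Solve \eqref{eq:R} and \eqref{eq:ROps} to obtain $R_\Ops$. Find a binary frame $\mathcal E$ by Proposition \ref{prop:binary}. For each $e\in\mathcal E$, return the subgroup generated by the elements $h\cdot e$, where $h$ runs over generators of $Z,H_1,\dots,H_k$.

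\emph{Correctness.}
This is Theorem \ref{thm:ring}.

\emph{Timing.}
We have $k\leq\log_2|G|$. By Lemma \ref{lem:coord},
\[
\End Z\oplus\bigoplus_{i=1}^k\big(\ZZ_\nu\oplus\Hom(H_i/H_i',Z)\big)
\]
is a tiny group with a description of polynomial length, and \eqref{eq:R} is a linear system on it. Both sides of \eqref{eq:ROps} lie in the abelian group $(U\omega)Z$ and are additive in $u$ and in $r$. So it suffices to evaluate them on generators of $U$ and a basis of $R$. To do so, factor $u$ and $u\omega$ into their components in the $H_i$ and an element of $Z$. Linear algebra then gives a basis and structure constants for $R_\Ops$. Altogether we compose a bounded number of \NC\ computations.
\hfill$\Box$

\subsection{Matrix groups}
The permutation domain entered our proof only through a few subroutines, and these have counterparts for matrix groups. The matrix variant in \cite{Wilson} is deterministic, but restricts the composition factors and the primes involved. The following variant allows all composition factors, at the cost of randomization and the customary number-theoretic oracles.

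\begin{thm}\label{thm:matrix}
Let $G$ be an $\Ops$-group given by generating matrices over a finite field of odd characteristic. A Remak $\Ops$-decomposition of $G$ can be found in Monte Carlo polynomial time, using oracles for integer factorization and for discrete logarithms in finite fields.
\end{thm}
\begin{proof}
Let $Q$ be the solvable radical of $G$, let $S/Q$ be the socle of $G/Q$, and let $P$ be the kernel of $G$ on the simple factors of $S/Q$. We quote the following results.
\begin{enumerate}[(a)]
\item With the stated resources one can find the order of a matrix group of odd characteristic, test membership and obtain straight-line programs, and find generators for $P$, $S$, $Q$ and the simple factors of $S/Q$ \cite{BB,BBS}. One can also sample nearly uniform elements of a subgroup \cite{Babai}.
\item The radical and a frame of an algebra over $\ZZ_p$ can be found in Las Vegas time polynomial in the dimension and $\log p$ \cite{Ronyai}.
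\item For every prime $r$ and nonabelian simple group $T$, the proportion of elements of $T$ of order prime to $r$ is at least $c_0/\log|T|$, for an absolute constant $c_0>0$ \cite{BPS}.
\end{enumerate}

The groups $P$, $S$ and $Q$ are graded, and $G/P$ is a permutation group of degree at most $\log_2|G|$. Apply Theorem \ref{thm:pure} to $G/P$ and pull the output back by straight-line programs. By Schreier's conjecture, a consequence of the Classification, $P/S$ is solvable. The derived series of $P/S$ and of $Q$ therefore refine $P\geq S\geq Q\geq1$ to a graded series of polynomial length, whose factors are abelian except for $S/Q$. Descend this series by Proposition \ref{prop:layer}, and finish as in the proof of Theorem \ref{thm:main}. We take $\nu=|G|$, factored by the oracle, and write moduli in binary. It remains to supply the subroutines.

Normal closures come from membership tests. Factorizations and values of homomorphisms come from straight-line programs, as in Section \ref{sec:tools}. The kernel of a permutation action is the normal closure of the values of the relators in a presentation of its image. For Lemma \ref{lem:coord}, let $x_1,\dots,x_r$ generate an abelian section. Compute the index $m_i$ of $\langle x_1,\dots,x_{i-1}\rangle$ in $\langle x_1,\dots,x_i\rangle$, and express $x_i^{m_i}$ in the earlier generators. These are defining relations, and Smith normal forms provide the linear algebra. Frames come from (b) and the lifting in Section \ref{sec:frame-proof}. In Lemma \ref{lem:kernel}, use (b) to find the fields and the oracle to find the logarithms.

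For Lemma \ref{lem:semisimple} the simple factors are known, so only the test for inner automorphisms must be replaced. We use a device from \cite{BPS,BBS}. Work in $G/Q$, and let $g$ normalize a simple factor $T$. Suppose that $g=ct$, where $t\in T$ and $c$ centralizes $T$. For $x\in T$ and a prime $r$, the $r$-part of $gx$ is the product of the $r$-parts of $c$ and $tx$. It centralizes $T$ exactly when $tx$ has order prime to $r$, and then it equals the $r$-part of $c$. By (c), polynomially many random $x$ reveal all the $r$-parts of $c$ with high probability. We accept only if this yields an element $c$ that centralizes $T$ and has $c^{-1}g\in T$.

There are polynomially many subroutine calls, so their errors can be made small enough by repetition.
\end{proof}

By Shor's algorithms \cite{Shor}, the same problem is solvable in quantum polynomial time with no oracles.

\section{Two examples}\label{sec:ex}

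The first example illustrates Section \ref{sec:pure}. Let $G=D_8\times D_8$ and $M=G'=Z(G)$. In Proposition \ref{prop:layer} we have $C=D=G$, so every generating set is pure modulo $C$, and the action on $M$ reveals nothing. The module \eqref{eq:U} is the sum of two modules of dimension $3$ over $\ZZ_2$. Each has a one-dimensional space of fixed points, so is indecomposable. Whichever decomposition is computed, the centralizers of its summands are $Z(D_8)\times D_8$ and $D_8\times Z(D_8)$. The atoms are singletons, and Lemma \ref{lem:correct} returns generators for these two subgroups.

The second example shows why we use binary frames. Let $G$ be the central product of $\SL(2,5)$, $6.A_6$ and $3.A_6$ in which the centers of the first and third groups are identified with subgroups of the center $Z\cong\ZZ_6$ of the second. A skeleton is
\[
H_1\cong\SL(2,5)\times\ZZ_3,\qquad H_2=6.A_6,\qquad H_3\cong 3.A_6\times\ZZ_2.
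\]
Each $\varphi_i$ vanishes on $H_i'$, and solving \eqref{eq:R} gives
\[
R\cong\{(s_1,s_2,s_3)\in\ZZ_\nu^3: s_1\equiv s_2 \!\!\pmod 2,\quad s_2\equiv s_3\!\!\pmod 3\}.
\]
The frame of $R$ partitions the indices as $\{1,2\},\{3\}$ at the prime $2$, as $\{1\},\{2,3\}$ at the prime $3$, and into singletons at the other primes. No single prime shows that $G$ is directly indecomposable. However, the graph of Proposition \ref{prop:binary} is connected, so the binary frame is $\{1\}$ and the algorithm returns $\{G\}$.

\section{Closing remarks}\label{sec:closing}

We leave three questions open.
\begin{enumerate}
\item What is the least $k$ for which Remak decompositions can be found in $\mathsf{NC}^k$?

We have not estimated the exponent of the logarithm. It depends on the depth of the algorithms in Theorem \ref{thm:BLS}, which we call in each of $O(\log^2n)$ layers.

\item Can centralizers of arbitrary normal subgroups of groups in $\GG_n$ be found in \NC?

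This is the question from \cite{JLVW,LST} mentioned in the introduction. Theorem \ref{thm:pure} settles the case of the center, and our algorithm avoids the general case.

\item Does Theorem \ref{thm:matrix} hold in characteristic $2$?

The characteristic enters our proof only through the quoted result (a).
\end{enumerate}

\end{document}
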